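# The Sp(4) zeta identity as a Hopf trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Li and Wang expressed the zeta function of a finite quotient of the building of $\mathrm{Sp}_4$ as a rational function in two ways. Their proof goes case by case through the unitary Iwahori-spherical representations of $\mathrm{GSp}_4$. We give a short proof by linear algebra. The vertex, edge and chamber determinants come from the three components of a single cochain map, and this map acts on cohomology as an involution.

## 1. The theorem

Let $F$ be a non-archimedean local field with uniformizer $\pi$ and residue field of order $q$. Let $X$ be the Bruhat–Tits building of $G=\mathrm{PGSp}_4(F)$.

An apartment of $X$ is the plane tiled by the unit squares of $\mathbb Z^2$, each cut into four chambers by its diagonals. The corners of the squares are the *special* vertices. They come in two *colours*, which alternate along the sides. The centres are the *non-special* vertices. Sides are edges of *type 1*, and half-diagonals are edges of *type 2*. The letters $x,y,z$ always denote special vertices, and $m,m'$ non-special ones. A *flag*, or directed chamber, is a triple $(x,y,m)$ spanning a chamber.

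Let $\Gamma\subset G$ be discrete, torsion-free and cocompact, with $\operatorname{ord}_\pi\det\Gamma\subset4\mathbb Z$. The last condition says that $\Gamma$ preserves colours. Stabilizers in $\Gamma$ are finite, hence trivial, so $X$ covers the finite cell complex $X_\Gamma=\Gamma\backslash X$.

A *tailless closed geodesic* is an oriented closed edge path in $X_\Gamma$ that lifts to a geodesic, whichever of its vertices is taken as the start. The zeta function is

$$Z(X_\Gamma,u)=\prod_{[\gamma]}\bigl(1-u^{\ell(\gamma)}\bigr)^{-1}.$$

Here $\gamma$ runs over the primitive tailless closed geodesics up to cyclic shift, and $\ell(\gamma)$ is the number of edges.

Each operator below acts on $\Gamma$-invariant complex functions of the indicated objects, by summing over successors.

| Operator | Object | Successors | Double coset in [FLW] |
|---|---|---|---|
| $A_1$ | vertex $x$ | $y$ adjacent to $x$ | $Kt_1K$ |
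| $A_2-(q^2+1)$ | vertex $x$ | $z$ with $x,m,z$ a geodesic for some $m$ | $Kt_2K$ |
| $L_{P_1}$ | edge $(x,y)$ | $(y,z)$ with $x,y,z$ a geodesic | $P_1t_1P_1$ |
| $L_{P_2}$ | edge $(x,m)$ | $(z,m')$ with $x,m,z,m'$ a geodesic | $P_2t_2P_2$ |
| $L_I$ | flag $(x,y,m)$ | flags $(y,z,m')$ with $(y,z,m)$ a flag, $z\ne x$, $m'\ne m$ | $ItI$ |

The last column is explained and checked in §2. Put

$$\Delta(u)=1-A_1u+qA_2u^2-q^3A_1u^3+q^6u^4 .$$

Let $N_{sp}$ and $N_{ns}$ be the numbers of special and non-special vertices of $X_\Gamma$. In [FLW], $N_{sp}$ is written $2N_p$.

**Theorem** ([FLW, Theorem 1.1]). *We have*

$$Z(X_\Gamma,u)=\frac1{\det(1-uL_{P_1})\det(1-u^2L_{P_2})}\tag{A}$$

*and*

$$Z(X_\Gamma,u)=\frac{(1-u^2)^{\chi(X_\Gamma)}\,(1-q^2u^2)^{N_{sp}-N_{ns}}}{\det\Delta(u)\,\det(1-uL_I)}.\tag{B}$$

### Previous work

Formula (A) is a routine count of closed walks, as in Hashimoto [Ha]. The substance is (B), and the only earlier proof I know is the original one. It decomposes $L^2(\Gamma\backslash G)$ into irreducible representations. It then uses the Borel–Casselman theorem, the Sally–Tadić classification, and Schmidt's results on parahoric-fixed vectors and intertwining operators. The spectra of the five operators are computed on fifteen families of representations, and two multiplicity formulas account for the factors that do not cancel.

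Kang, Li and Wang [KLW] restate this identity and add a companion for the standard $L$-function. Kang and McCallum [KM] prove a different rank-two identity, for twisted Poincaré series, using words in the Iwahori–Hecke algebra.

Cohomological proofs are known in type $\widetilde A$. Hoffman [Ho] recast Bass's proof [Ba] for graphs in this way. The method was extended to $\mathrm{PGL}_3$ by Kang and Li [KL], to $\mathrm{PGL}_n$ by Kang and Yu [KY], and to abstract $\widetilde A_2$ complexes by Kang and Wang [KW]. These results do not cover $\mathrm{Sp}_4$. I take from them the idea of reading a zeta identity as an alternating product of determinants on a complex.

### What is new

The new contribution is the proof of (B) in §4. It uses no representation theory, no eigenvalue calculation and no result of [FLW]. We write down two cochain maps, independent of $u$, check that they agree on cohomology, and take one Schur complement. The cohomology is never computed. The proof also extends the theorem to buildings with unequal parameters (§5).

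## 2. Local operators

We use the following textbook facts about $X$; see [AB], [Ga] and [BH, II.1.4].

* Vertex links are $(q+1)$-regular bipartite graphs. The link of a non-special vertex is complete bipartite, its two parts being the two colours. The link of a special vertex has diameter 4 and girth 8.
* Geodesics between two points are unique. An edge path is a geodesic exactly when, at each interior vertex, its two neighbours are *opposite*, that is, at maximal distance in the link.
* Apartments are convex, and any two simplices lie in one. The group $G$ is transitive on flags, and the pointwise stabilizer of a simplex is transitive on the apartments containing it.

### Agreement with the double cosets

This subsection only matches our definitions with those of [FLW]. There $K,P_1,P_2,I$ are the stabilizers of $x_0$, $(x_0,y_0)$, $(x_0,m_0)$, $(x_0,y_0,m_0)$, where $x_0=(0,0)$, $y_0=(1,0)$ and $m_0=(\frac12,\frac12)$ in the standard apartment. The elements $t_1=\operatorname{diag}(1,1,\pi,\pi)$ and $t_2=\operatorname{diag}(1,\pi,\pi,\pi^2)$ translate this apartment by $(1,0)$ and $(1,1)$. Finally $t=t_1s_2$, where the Weyl reflection $s_2$ exchanges the two coordinates.

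In each row of the table, the stabilizer of the base object can move any of its successors into the standard apartment. In the last three rows, that apartment contains exactly one successor, namely the image of the base object under $t_1$, $t_2$ or $t$. In the first two rows it contains four, which form the Weyl group orbit of $t_1x_0$ or $t_2x_0$. So the successors form a single orbit of the stabilizer, the one given by the stated double coset.

### Four operators on flags

Let $C$ be the finite-dimensional space of $\Gamma$-invariant complex functions on flags. It contains the following subspaces:

* $E_1$, the functions depending only on $(x,y)$;
* $E_2$, the functions depending only on $(x,m)$;
* $V$, the functions depending only on $x$;
* $M$, the functions depending only on $m$ and the colour of $x$.

Then $M\subset E_2$. Also $V=E_1\cap E_2$, because links are connected.

Let $a$, $b$, $c$ be the operators on $C$ that sum over the $q$ other flags obtained from $(x,y,m)$ by changing $x$, $y$, $m$ respectively. Let $\tau$ exchange $x$ and $y$. A word in these operators sums over sequences of moves, read from left to right. The definitions give

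$$\tau^2=1,\qquad \tau a=b\tau,\qquad \tau c=c\tau,\qquad \tau E_1=E_1,\qquad \tau M=M,$$

$$c=q\ \text{ on }E_1,\qquad b=q\ \text{ on }E_2,\qquad a=q\ \text{ on }M,$$

$$(1+c)C\subset E_1,\qquad (1+b)C\subset E_2,\qquad (1+a)E_2\subset M .$$

The last inclusion holds because the link of $m$ is complete bipartite. We use these rules without comment.

A flag $(x,y,m)$ is an edge $\{y,m\}$ in the link of $x$. Alternating words in $b,c$ enumerate the non-backtracking walks that begin with this edge. The link is bipartite of diameter 4 and girth 8, so each of its vertices is joined to this edge by a unique shortest path, of length at most 3. Hence:

* The words $1,b,cb,bcb$ together reach each special neighbour of $x$ once. The word $bcb$ reaches those opposite $y$.
* The words $1,c,bc,cbc$ together reach each non-special neighbour of $x$ once. The word $cbc$ reaches those opposite $m$.

Taking one more step, $bcbc$ and $cbcb$ both reach, once each, the edges $\{y',m'\}$ with $y'$ opposite $y$ and $m'$ opposite $m$. This gives the familiar braid relation of [IM]:

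$$bcbc=cbcb.\tag{1}$$

Put $J=1+c+bc+cbc$. The two statements above show that $bcb$ preserves $E_1$, that $cbc$ preserves $E_2$, and that $JE_2\subset V$. They also translate the table into

$$\begin{gathered}
A_1=(1+b+cb+bcb)\tau,\qquad A_2=q^2+1+Ja\qquad\text{on }V,\\
L_{P_1}=\tau\,bcb\ \text{ on }E_1,\qquad L_{P_2}=a\,cbc\ \text{ on }E_2,\qquad L_I=\tau bc\ \text{ on }C.
\end{gathered}\tag{2}$$

## 3. Proof of (A)

Let $B$ act on functions on the directed edges of $X_\Gamma$ by summing over geodesic continuations. Being a geodesic is a local condition, so $\operatorname{tr}B^n$ counts the tailless closed geodesics of length $n$. Each of these is a power of a unique primitive one, and a primitive class of length $\ell$ has $\ell$ starting points. Therefore

$$\log Z(X_\Gamma,u)=\sum_{n\ge1}\frac{u^n}{n}\operatorname{tr}B^n=-\log\det(1-uB).$$

A directed edge has the form $x\to y$, $m\to x$ or $x\to m$. Accordingly $B$ acts on $E_1\oplus E_2\oplus E_2$, by

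$$B(e,f,g)=(L_{P_1}e,\ cbc\,g,\ af).$$

On $E_2\oplus E_2$ we have, for either sign,

$$\det\begin{pmatrix}1&\pm u\,cbc\\ \pm u\,a&1\end{pmatrix}=\det(1-u^2a\,cbc)=\det(1-u^2L_{P_2}).\tag{3}$$

This proves (A). ∎

## 4. Proof of (B)

Put

$$C^0=V\oplus V\oplus M,\qquad C^1=E_1\oplus E_2\oplus E_2,\qquad C^2=C .$$

Since $\Gamma$ preserves colours, $\dim C^i$ is twice the number of $i$-cells of $X_\Gamma$. Define $d_i:C^i\to C^{i+1}$ by

$$\begin{aligned}
d_0(v,w,h)&=\bigl(v-q\tau w-(1+c)h,\ \ h-v,\ \ w+\tau h\bigr),\\
d_1(e,f,g)&=e+f+c\tau g .
\end{aligned}$$

This is a complex, because $d_1d_0(v,w,h)=(c-q)\tau w=0$. Define endomorphisms $T_i$ and $S_i$ of $C^i$ by

$$\begin{aligned}
T_0(v,w,h)&=\bigl(-A_1v+q^4w+qJ\tau h,\ \ v,\ \ q\tau h-\tau(1+a)v\bigr),\\
T_1(e,f,g)&=\bigl(-bcb\tau e,\ \ (1+b)cb\tau e+cbc\,g,\ \ af\bigr),\\
T_2&=cb\tau,\\[6pt]
S_0(v,w,h)&=(w,\ v,\ -\tau h),\\
S_1(e,f,g)&=\bigl(\tau e+(1+c)(g+\tau f),\ \ -g,\ \ -f\bigr),\\
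S_2&=\tau .
\end{aligned}$$

By §2, every coordinate lies in the required space. The origin of these formulas is explained in §5.

### Step 1. $S$ and $T$ are cochain maps

Expanding gives

$$\begin{aligned}
d_1S_1(e,f,g)&=\tau e+\tau f+cg=S_2d_1(e,f,g),\\
d_1T_1(e,f,g)&=cb\tau e+cb\tau f+cbc\,g=T_2d_1(e,f,g).
\end{aligned}$$

Hence $S_1d_0$, $d_0S_0$, $T_1d_0$ and $d_0T_0$ all take values in $\ker d_1$. An element of $\ker d_1$ is determined by its third coordinate together with either of the others. So we need only compare two coordinates of the values at $(v,w,h)$.

For both $S_1d_0$ and $d_0S_0$, the last two coordinates are $(-w-\tau h,\ v-h)$.

For both $T_1d_0$ and $d_0T_0$, the third coordinate is $qh-av$. Their first coordinates are, respectively,

$$-bcb\tau v+q\,bcb\,w+(bcb+bcbc)\tau h$$

and

$$\bigl[(1+c)(1+b)\tau-q\tau-A_1\bigr]v+q^4w+q(bc+cbc)\tau h .$$

The $v$-terms agree by (2), since $c\tau v=q\tau v$. The $w$-terms agree since $b=c=q$ on $V$. The $h$-terms agree by (1), since $q\tau h=b\tau h$.

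### Step 2. $S$ and $T$ agree on cohomology

*Degree 0.* The image of $T_0-S_0$ lies in $V\oplus0\oplus M$. The map $d_0$ is injective on this subspace, as its last two coordinates show. Since $T_0-S_0$ preserves $\ker d_0$, it vanishes on $\ker d_0$.

*Degree 1.* The third coordinate of $(T_1-S_1)(e,f,g)$ is $(1+a)f$, which lies in $M$. So it suffices to show that every cocycle whose third coordinate $h$ lies in $M$ is a coboundary. Subtracting $d_0(0,0,\tau h)$ leaves a cocycle $(e',f',0)$. Then $e'=-f'\in E_1\cap E_2=V$, so this cocycle is $d_0(e',0,0)$.

*Degree 2.* The image of $T_2-S_2=(1+c)b\tau-(1+b)\tau$ lies in $E_1+E_2\subset\operatorname{im}d_1$.

Now apply the Hopf trace formula in determinant form: for a cochain map $T$, the product $\prod_i\det(1+uT_i)^{(-1)^i}$ depends only on the action of $T$ on cohomology. Indeed, determinants multiply along the filtration $\operatorname{im}d_{i-1}\subset\ker d_i\subset C^i$, and the factors from $C^i/\ker d_i\cong\operatorname{im}d_i$ cancel. Thus $T$ and $S$ give the same product.

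Because $\tau$ changes the colour of $x$, it exchanges the natural basis vectors of each of $M$, $E_1$ and $C$ in pairs. So each $S_i$ is block triangular with diagonal blocks $\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\det(1+uS_i)=(1-u^2)^{\dim C^i/2}$. We conclude that

$$\frac{\det(1+uT_0)\,\det(1+uT_2)}{\det(1+uT_1)}=(1-u^2)^{\chi(X_\Gamma)}.\tag{4}$$

### Step 3. The three determinants

We use the identity $\det(1+PQ)=\det(1+QP)$.

*Chambers.* Since $\tau c=c\tau$,

$$\det(1+uT_2)=\det(1+u\,b\tau c)=\det(1+u\,\tau bc)=\det(1-uL_I).\tag{5}$$

For the last equality, conjugate by the function that is $\pm1$ according to the colour of $x$. This sends $L_I$ to $-L_I$.

*Edges.* The map $T_1$ is block triangular, with blocks on $E_1$ and $E_2\oplus E_2$. By (2) and (3),

$$\det(1+uT_1)=\det(1-uL_{P_1})\det(1-u^2L_{P_2}).\tag{6}$$

*Vertices.* On $V\oplus V\oplus M$,

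$$1+uT_0=\begin{pmatrix}1-uA_1&q^4u&quJ\tau\\ u&1&0\\ -u\tau(1+a)&0&1+qu\tau\end{pmatrix}.$$

The last diagonal block has determinant $(1-q^2u^2)^{N_{ns}}$ and inverse $(1-qu\tau)/(1-q^2u^2)$. Eliminating the last two rows and columns leaves the Schur complement

$$R=1-uA_1-q^4u^2+\frac{qu^2}{1-q^2u^2}\,J(1-qu\tau)(1+a)\qquad\text{on }V .$$

On $V$ we have $J=1+q+q^2+q^3$. So (1) and (2) give, on $V$,

$$\begin{aligned}
J(1+a)&=A_2+q+q^3,\\
J\tau(1+a)&=J(1+b)\tau=(1+b+cb+bcb)(1+c)\tau=(q+1)A_1 .
\end{aligned}$$

Therefore

$$\begin{aligned}
(1-q^2u^2)R&=(1-q^2u^2)(1-uA_1-q^4u^2)+qu^2(A_2+q+q^3)-q^2(q+1)u^3A_1\\
&=\Delta(u).
\end{aligned}$$

Since $\dim V=N_{sp}$, this yields

$$\det(1+uT_0)=(1-q^2u^2)^{N_{ns}-N_{sp}}\det\Delta(u).\tag{7}$$

Substituting (5), (6) and (7) into (4), and using (A), gives (B). ∎

## 5. Remarks

**Where the formulas come from.** Use the coordinates $(v,v',h)=(v,-\tau w,h)$ on $C^0$ and $(e+(1+c)\tau g,\ f,\ -\tau g)$ on $C^1$. Then $d_0$ becomes $(v-v',\ h-v,\ v'-h)$, and $d_1$ becomes the sum of the three coordinates. So $C^\bullet$ consists of two copies of the ordinary cellular cochain complex of $X_\Gamma$, one for each colour of $x$, and $S$ exchanges the copies.

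The map $T$ is found by lifting the chamber operator $T_2$ through $d_1$ and then through $d_0$. The coordinates of §4 are chosen to make the first lift triangular. The edge operators appear in the first lift, and the spin polynomial $\Delta(u)$ appears in the second.

**Unequal parameters.** The group $G$ was needed only to match the double cosets. Let $X$ be any building of type $\widetilde C_2$ in which each type 1 edge lies in $r+1$ chambers and each type 2 edge lies in $q+1$ chambers. Let $\Gamma$ act freely and cocompactly, preserving colours.

Replace $q\tau w$ by $r\tau w$ in $d_0$, and $q^4w$ by $q^2r^2w$ in $T_0$. Now $c=r$ on $E_1$, and Steps 1 and 2 go through as before. In Step 3 we have $J=(1+r)(1+qr)$ and $J\tau(1+a)=(r+1)A_1$ on $V$. Hence (A) and (B) hold with

$$A_2=Ja+qr+r-q+1,\qquad \Delta(u)=1-A_1u+qA_2u^2-q^2rA_1u^3+q^4r^2u^4 .$$

**Scope.** The spectral criteria for the Ramanujan property in [FLW, Theorem 1.2] are a separate result. They are neither used nor reproved here.
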